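# A short proof of intensity doubling for loop soups in dimensions $d\ge7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupu and Werner proved that, for $d\ge7$, a critical cable-graph loop-soup cluster with a macroscopic cycle contains a macroscopic Brownian loop with conditional probability close to $1/2$, and otherwise owes its cycle to a chain of small loops. We give a short proof of their full theorem. We attach an exactly fair coin to each such cluster. Outside an event controlled by first moments, a deterministic winding-number argument shows that the coin decides between the two cases. The proof also gives a polynomial error bound and a better Hausdorff exponent.

## 1. The theorem

Let $d\ge7$. The cable graph is the union of the edges of $\mathbb Z^d$, viewed in $\mathbb R^d$. Let $\mathcal L$ be the critical Brownian loop soup on the cable graph of $\Lambda_N=[-N,N]^d$. Its intensity $\mu$ is half the oriented loop measure, restricted to the loops that stay in $\Lambda_N$. Distances and diameters are Euclidean.

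A *chain* is a finite sequence of distinct loops, each meeting the next. It is *cyclic* if the last loop also meets the first. Its diameter is that of its union. A *cluster* is the union of a maximal family of loops joined by chains. The union $U$ of all the loops carries the same information as the collection of clusters.

An *axis* is a $(d-2)$-dimensional affine subspace $\Delta$. Write $\operatorname{ind}_\Delta p$ for the winding number around $\Delta$ of a closed path $p$ that avoids it. The *width* of $p$ is
$$w(p)=\max\{\operatorname{dist}(p,\Delta):\ \operatorname{ind}_\Delta p\ne0\},\qquad \max\emptyset=0 .$$
The maximum is attained by compactness. We have $w(p)\le\operatorname{diam}p$, and $w$ is 1-Lipschitz for the uniform distance.

The width $w(C)$ of a cluster is the largest width of a closed path in it. The index of a closed path in the cable graph is a sum of indices of simple cycles in its range, so simple cycles suffice to compute $w(C)$.

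Fix $\varepsilon>0$. A *witness* is a simple cycle of width at least $\varepsilon N$. Let $\mathcal C=\mathcal C(\varepsilon,N)$ be the set of clusters containing a witness, and $\mathcal B=\mathcal B(\varepsilon,N)$ the set of loops containing one. Fix
$$\frac4{d-2}<\beta<1,\qquad \frac2{d-4}<\gamma\le\beta .$$
Assuming $\gamma\le\beta$ loses nothing, since $2/(d-4)<4/(d-2)$ and lowering $\gamma$ strengthens the theorem. A cluster $C\in\mathcal C$ is of

- **type 1** if it contains exactly one loop of $\mathcal B$ and no other loop of diameter greater than $N^\beta$;
- **type 2** if it contains no loop of diameter greater than $N^\beta$, and contains a cyclic chain of loops of diameters less than $N^\gamma$ whose union contains a witness.

Let $\lambda(t)$ be the mass of the loops in $[-1,1]^d$ of width at least $t$, under half the oriented Brownian loop measure of $\mathbb R^d$. Put
$$\theta=\min\{(d-2)\beta-4,\ (d-4)\gamma-2,\ 1-\gamma,\ 1/5\},\qquad u_N=N^{-\theta/2}.$$

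**Theorem.** *As $N\to\infty$:*

**(a)** *The number $K=|\mathcal C|$ converges in law to a Poisson variable of mean $2\lambda(\varepsilon)$. In particular it is tight.*

**(b)** *With probability tending to 1, for every $C\in\mathcal C$, the conditional probabilities given the cluster of type 1 and of type 2 both lie in $[\frac12-u_N,\frac12+u_N]$, and that of neither type is at most $u_N$. The same holds when conditioning on all the clusters.*

**(c)** *A deterministic rule selects a witness $\Gamma(C)$ in each $C\in\mathcal C$ so that, with probability $1-O(N^{-\theta})$, every loop of $\mathcal B$ is at Hausdorff distance at most $N^\gamma$ from $\Gamma(C)$, where $C$ is its cluster.*

### Previous work

Intensity doubling was conjectured by Lupu [6]. Lupu and Werner [8, Theorem 1] proved the theorem above, with $N^\beta$ in place of $N^\gamma$ in (c) and without computing $u_N$. Their proof, the only one we know of, uses Werner's switching property [12]. Related results for Bernoulli percolation are in [3].

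### What is new

The contribution is a simpler proof. There are three simplifications.

1. The core of [8, §§4.2–4.3] samples two conditionally independent large loops in one cluster and proves that they are close. This uses finite nets of axes, partial resampling of the soup, and repeated switching. We never compare two decompositions of a cluster. A deterministic lemma (Lemma 5) shows that the index of the large loop divides the other relevant indices. A fair parity coin is then simply the indicator that this loop is present.
2. A first-exit estimate (Lemma 3) replaces the exploration coupled with a loop soup on a universal cover. It yields the exponent $\gamma$ in one step, without the bootstrap of [8, §4.4].
3. The separate pinching and shortcut estimates of [8, §3] become a single sum, with no auxiliary exponents.

The explicit rate and the better exponent in (c) are by-products.

We keep four ideas from [8]: applying parity to the loops that avoid a tube, an $N^4$ volume bound, minimal cyclic chains, and the use of scaling to exclude borderline widths. No statement of [8] is assumed, and we also prove the form of switching that we need.

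## 2. Standard tools

Throughout, $N$ is large, and $\lesssim$ hides constants depending only on $d,\varepsilon,\beta,\gamma$. We use the following published facts.

**(F1) Structure of the soup** [5, §2]. Almost surely the interiors of the ranges of the loops cover $U$. Hence every path in $U$ can be cut into finitely many subpaths, each contained in one loop. Only finitely many loops cross an edge. Their lattice skeletons form the random walk loop soup, whose intensity gives mass $(2d)^{-n}/(2n)$ to each rooted oriented closed walk of $n$ steps.

**(F2) Two-point bound** [5, §5]. For the loops avoiding a fixed set of vertices, two vertices $x,y$ lie in the same cluster with probability at most $G(x,y)$. Here $G$ is the Green function of simple random walk killed on that set. This follows from Lupu's arcsine formula.

**(F3) Crossing numbers** [5, Theorem 1 bis], [7, §2], [10]. Take the loops of $\mathcal L$ avoiding a fixed set of vertices, and condition on their total local times at the vertices. These local times determine weights $J_e\ge0$ with the following properties.

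- The edge-crossing numbers $(n_e)$ have law proportional to $\prod_e J_e^{n_e}/n_e!$ on the configurations with even sum at every vertex.
- Given also $(n_e)$, the traces of the union of the loops on the uncrossed edges are independent, with laws not depending on $(n_e)$. An uncrossed edge $e$ is entirely covered with probability $1-e^{-J_e}$.

**(F4) Mecke and BK** [4, Theorem 4.1], [1]. For $f\ge0$,
$$\mathbb E\sum_{\ell\in\mathcal L}f(\ell,\mathcal L\setminus\ell)=\int\mathbb E f(\ell,\mathcal L)\,\mu(d\ell).$$
The probability that several increasing events are realised by disjoint finite sets of loops is at most the product of their probabilities. (To reduce to finite intensity, discard the loops of diameter below $\eta$ and let $\eta\downarrow0$.)

**(F5) Strong coupling** [9, Theorem 2.2]. For some $\kappa<2$, the random walk loop soup on $\mathbb Z^d$ and the Brownian loop soup on $\mathbb R^d$ can be coupled so that the following holds with probability $1-O(1/N)$. The walk loops with at least $N^\kappa$ steps rooted in $[-2N,2N]^d$ are in bijection with the Brownian loops of duration at least $N^\kappa/d+O(1)$ rooted in $[-2N-\frac12,2N+\frac12]^d$. Paired loops are at uniform distance $O(N^{3/4}\log N)$ after a time change.

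We record three elementary bounds. Put $g_s(z)=(1+s+|z|)^{2-d}$ and $g=g_0$. Then
$$\sum_{z\in\mathbb Z^d}g(z)g_s(z)\lesssim(1+s)^{4-d}.\tag{1}$$

For vertices $x,y$, write $x\approx y$ if $|x-y|\le3$ or some cluster comes within distance 1 of both. When $|x-y|>3$, such a cluster contains vertices within distance 2 of $x$ and of $y$. So (F2) gives
$$\mathbb P(x\approx y)\lesssim g(x-y).\tag{2}$$

Give a walk of $n$ steps the weight $(2d)^{-n}$. The walks from $x$ to $y$ of diameter at least $s$ have total weight $\lesssim g_s(x-y)$. If $s\le8(1+|x-y|)$, this is the Green function bound. Otherwise, apply that bound from the first time the walk is at distance at least $s/2$ from $x$. Rooting skeletons at $x$, we obtain for $s\ge2$ and $s'\ge0$
$$\mu\big(\ell\text{ splits at }x,y\text{ into arcs of diameters}\ge s\text{ and}\ge s'\big)\lesssim g_s(x-y)\,g_{s'}(x-y).\tag{3}$$
In particular, the loops of diameter at least $s\ge4$ visiting $x$ and $y$ have mass $\lesssim g(x-y)g_s(x-y)$. The case $x=y$ is allowed.

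## 3. A fair coin for each cluster

The next lemma is a form of Werner's switching property [12]. The identity of weights in its proof comes from [7].

**Lemma 1.** *Let $W$ be a set of vertices determined by $U$, and let $\mathcal L'$ be the set of loops avoiding $W$. Let $E'$ be the set of closed edges covered by $\mathcal L'$, and $\omega$ the set of edges that $\mathcal L'$ crosses an odd number of times. Given $(U,E')$, the set $\omega$ is uniform among the even subgraphs of $E'$.*

*Proof.* First let $W$ be deterministic, and condition on the local times as in (F3). In the law of $(\omega,E')$, an edge of $\omega$ has weight $\sinh J_e$, and an edge outside $E'$ has weight $e^{-J_e}$. An edge of $E'\setminus\omega$ has weight
$$(\cosh J_e-1)+(1-e^{-J_e})=\sinh J_e .$$
The product of the weights does not depend on the even subgraph $\omega\subset E'$. Neither does the conditional law of the traces on the edges outside $E'$. So $\omega$ is uniform given the union of $\mathcal L'$. It remains uniform given also the independent process $\mathcal L\setminus\mathcal L'$, and these data determine $(U,E')$.

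For random $W$, apply this on each of the finitely many $U$-measurable events $\{W=W_0\}$. ∎

Fix $t\ge6$. In each cluster $C$ with $w(C)\ge t$, choose a simple cycle $S_C$ and an axis $\Delta_C$ with
$$\operatorname{ind}_{\Delta_C}S_C\neq0,\qquad \operatorname{dist}(S_C,\Delta_C)\ge t .$$
Use a fixed rule depending only on the edges contained in $C$. Let $W$ be the union, over these clusters, of the sets $\{x\in C\cap\mathbb Z^d:\operatorname{dist}(x,\Delta_C)\le t/2\}$.

Let $E'_C$ consist of the edges of $E'$ in $C$. Let $\mathcal L'_C$ consist of the loops of $\mathcal L'$ in $C$ that cross an edge, oriented arbitrarily. These edges and loops stay at distance at least $t/2-1\ge t/3$ from $\Delta_C$.

Let $m_C$ be the greatest common divisor of the indices around $\Delta_C$ of the cycles in $E'_C$, with $m_C=0$ if none is nonzero. If $m_C>0$, define
$$\xi_C=\frac1{m_C}\sum_{\ell\in\mathcal L'_C}\operatorname{ind}_{\Delta_C}\ell\pmod 2 .\tag{4}$$
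If $m_C=0$, let $\xi_C\in\{0,1\}$ be an auxiliary independent fair coin.

**Lemma 2.** *Given $U$, the $\xi_C$ are independent fair coins. If $\xi_C=1$, then $C$ contains a loop of diameter at least $t/3$.*

*Proof.* If $m_C>0$, the map $\operatorname{ind}_{\Delta_C}/m_C$ sends the integer cycle group of $E'_C$ onto $\mathbb Z$. Its reduction modulo 2 is a nonzero linear form on the even subgraphs of $E'_C$, and $\xi_C$ is its value at $\omega\cap E'_C$. By Lemma 1, these subgraphs are independent and uniform given $(U,E')$. This proves the first claim.

If $m_C>0$ and $\xi_C=1$, some loop of $\mathcal L'_C$ has nonzero index, so its diameter is at least $t/3$. If $m_C=0$, then $\mathcal L'$ does not cover $S_C$. Some loop therefore meets both $S_C$ and $W\cap C$, and its diameter is at least $t/2$. ∎

## 4. The good event

Put
$$r=N^\gamma,\qquad R=\lfloor\varepsilon N/(12d)\rfloor,$$
so that $r\le N^\beta<R$. A loop is *large* if its diameter is at least $R$, and *small* otherwise.

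The next lemma is a first-exit argument of Simon–Lieb type. For such uses of BK in high-dimensional loop soups, see [2, 11].

**Lemma 3.** *For vertices $x,y$, let $A(x,y)$ be the event that some chain of small loops has diameter at least $3dR$, first loop within distance 1 of $x$, and last loop within distance 1 of $y$. Then $\mathbb P(A(x,y))\lesssim R^{2-d}$.*

*Proof.* By (2) we may assume $|x-y|<R$. The chain cannot fit in the box $Q=x+(-3R,3R)^d$. Let $\ell$ be its first loop not contained in $Q$.

The initial loop lies in $Q$, so $\ell$ has a predecessor and visits a vertex of $\partial Q$. Being small, $\ell$ stays at distance at least $R$ from $y$, so it also has a successor. Choose vertices $a,b$ of $\ell$ within distance 1 of the predecessor and of the successor, respectively. Then $a\in\overline Q$ and $|b-y|\ge R$. The following three events are realised by disjoint sets of loops:
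$$\{x\approx a\text{ using loops in }Q\},\qquad\{\text{one loop visits }a,\ b\text{ and }\partial Q\},\qquad\{b\approx y\}.$$

Let $k(a)=\operatorname{dist}(a,\partial Q)$. The third event has probability $\lesssim R^{2-d}$. The second has probability $\lesssim g(a-b)g_{k(a)}(a-b)$. This follows from (3) if $\max(k(a),|a-b|)\ge4$, and is trivial otherwise. Apply BK and sum over $b$ using (1):
$$\mathbb P(A(x,y))\lesssim R^{2-d}\sum_{k\ge0}(1+k)^{4-d}\sum_{a\in\overline Q:\ k(a)=k}\mathbb P(x\approx a\text{ using loops in }Q).$$

By one-dimensional gambler's ruin, a walk killed on $\partial Q$ spends expected time at most $2dj$ at distance $j$ from a given face. Apply (F2) at the vertices within distance 2 of $x$ and of $a$, as for (2). The inner sum is then $\lesssim1+k$. Finally, $\sum_k(1+k)^{5-d}<\infty$ because $d\ge7$. ∎

A cluster is *heavy* if it contains a large loop or has width at least $3R$. A *handle* of a loop $\ell$ is a chain of small loops of $\mathcal L\setminus\ell$ whose first and last loops meet $\ell$. Let $\Omega$ be the event that every $\ell\in\mathcal L$ satisfies the following four conditions.

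- **(G1)** If $\operatorname{diam}\ell>N^\beta$, then $\ell$ meets no heavy cluster of $\mathcal L\setminus\ell$.
- **(G2)** If $\operatorname{diam}\ell\ge r$, then every handle of $\ell$ has diameter less than $3dR$.
- **(G3)** If $\ell$ is large, and $\ell(s),\ell(s')$ are at distance at most 1 or lie in one cluster of $\mathcal L\setminus\ell$, then one of the two arcs of $\ell$ between times $s$ and $s'$ has diameter less than $r$.
- **(G4)** $|w(\ell)-\varepsilon N|>r$.

**Lemma 4.** *We have $\mathbb P(\Omega^c)\lesssim N^{-\theta}$. Moreover, $M=\#\{\ell\in\mathcal L:w(\ell)\ge\varepsilon N\}$ converges in law to a Poisson variable of mean $\lambda(\varepsilon)$.*

*Proof.* **(G1).** If a vertex $y$ is in the cluster of a large loop $\ell$, then $x\approx y$ in $\mathcal L\setminus\ell$ for some vertex $x$ of $\ell$. By Mecke, (2) and (3), the expected number of such $y$ is
$$\lesssim\sum_{x,y\in\Lambda_N\cap\mathbb Z^d}R^{2-d}g(x-y)\lesssim N^4 .$$
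By Lemma 2 with $t=3R$, each cluster of width at least $3R$ contains a large loop with probability at least $1/2$ given $U$. So the expected number of vertices in heavy clusters is also $\lesssim N^4$.

A loop of diameter greater than $N^\beta$ that meets a heavy cluster visits a vertex within distance 2 of one of these vertices. By Mecke and (3), (G1) fails with probability $\lesssim N^{4-(d-2)\beta}$.

**(G2).** If $\ell$ violates (G2), then $A(x,y)$ holds in $\mathcal L\setminus\ell$ for two vertices $x,y$ of $\ell$. By Mecke, Lemma 3, (3) and (1), the probability of failure is
$$\lesssim N^dR^{2-d}\sum_z g(z)g_r(z)\lesssim N^{2-(d-4)\gamma}.\tag{5}$$

**(G3).** Given a violation, move $s$ and $s'$ back to the latest times at which $\ell$ was at a vertex. This splits $\ell$ at vertices $x,y$ into arcs of diameters at least $R/2$ and $r-2$, with $x\approx y$ in $\mathcal L\setminus\ell$. By Mecke, (2) and (3), the probability of failure is $\lesssim N^d\sum_zg_R(z)g_r(z)g(z)$. Since $g_R\le R^{2-d}$, the bound (5) applies again.

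**(G4) and the law of $M$.** The function $\lambda$ is finite on $(0,\infty)$ because $w\le\operatorname{diam}$. For $0<q<1$, scale invariance identifies $\lambda(qt)-\lambda(t)$ with the mass of the loops in $[-1/t,1/t]^d$ of width in $[q,1)$. This is nonincreasing in $t$. Hence the monotone function $s\mapsto\lambda(e^s)$ is convex, and $\lambda$ is locally Lipschitz.

Use the coupling (F5). By Gaussian tail bounds, with probability $1-O(1/N)$ the loops rooted in the boxes of (F5) but too short to be paired all have diameter less than $R/2$. Also, a cable loop is at bounded uniform distance from its skeleton after a time change.

Let $M(s,t)$ count the continuum loops in $[-sN,sN]^d$ of width at least $tN$. It is Poisson with mean $\lambda(t/s)$. Put $\delta=N^{\gamma-1}+N^{-1/5}$. Since $w$ is 1-Lipschitz, with probability $1-O(1/N)$,
$$\begin{aligned}M(1-\delta,\varepsilon+2\delta)&\le\#\{\ell\in\mathcal L:w(\ell)>\varepsilon N+r\}\\&\le\#\{\ell\in\mathcal L:w(\ell)\ge\varepsilon N-r\}\le M(1+\delta,\varepsilon-2\delta).\end{aligned}$$
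The two outer terms always enclose $M(1,\varepsilon)$, and their means differ by $O(\delta)$. So with probability $1-O(\delta)$ all these counts agree. In that case (G4) holds and $M=M(1,\varepsilon)$. ∎

## 5. Two deterministic lemmas

In this section we assume that $\Omega$ holds. Note that if $\ell$ is a loop of a cluster $C$, then every cluster of $\mathcal L\setminus\ell$ inside $C$ meets $\ell$. So (G1) says:
$$\text{if }\operatorname{diam}\ell>N^\beta,\text{ no cluster of }\mathcal L\setminus\ell\text{ inside }C\text{ is heavy.}\tag{6}$$

**Lemma 5.** *Let $C$ be a cluster containing a large loop $\ell$. Then its other loops have diameter at most $N^\beta$. Moreover, let $p$ be a closed path in $C$ and $\Delta$ an axis with $\operatorname{dist}(p,\Delta)\ge\varepsilon N/3$ and $\operatorname{ind}_\Delta p\ne0$. Then every point of $\ell$ is within distance $r$ of $p$, and $\operatorname{ind}_\Delta p$ is a multiple of $\operatorname{ind}_\Delta\ell$.*

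*Proof.* The first claim follows by applying (6) to any other loop of $C$. For the second, we push $p$ onto $\ell$ without changing its index.

Cut $p$ as in (F1), assigning to each subpath a loop that contains it. At least one subpath is assigned to $\ell$, since otherwise $p$ would lie in a heavy cluster of $\mathcal L\setminus\ell$. Subdivide the subpaths assigned to $\ell$, and merge consecutive subpaths assigned to other loops. We obtain $p=p_1\cdots p_n$, where $p_i$ runs from $\ell(s_{i-1})$ to $\ell(s_i)$ and $s_n=s_0$. Each $p_i$ either has diameter at most 1 or lies in one cluster of $\mathcal L\setminus\ell$.

In the first case put $h_i=p_i$. In the second case the endpoints of $p_i$ are joined by a chain in that cluster. This chain is a handle of $\ell$; let $h_i$ be a path in it with the same endpoints as $p_i$. By (G2), in both cases $h_i$ lies in the ball $D_i$ of radius $3dR$ around $\ell(s_i)$. This ball satisfies
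$$\operatorname{dist}(D_i,\Delta)\ge\varepsilon N/3-3dR\ge3R .$$
In the second case, the closed path $p_ih_i^{-1}$ lies in a cluster that is not heavy, by (6), so its index is zero. Thus replacing each $p_i$ by $h_i$ preserves the index of $p$.

View $\ell$ as a map on a circle $\mathbb T$. By (G3) there is an arc $I_i\subset\mathbb T$ from $s_{i-1}$ to $s_i$ with $\operatorname{diam}\ell(I_i)<r$. Both $h_i$ and $\ell(I_i)$ lie in $D_i$, so replacing the former by the latter also preserves the index. The closed path $q=I_1\cdots I_n$ in $\mathbb T$ therefore satisfies
$$\operatorname{ind}_\Delta(\ell\circ q)=\operatorname{ind}_\Delta p\ne0 .$$
If $q$ missed a point of $\mathbb T$, it would be contractible within its range, and this index would vanish. So the arcs $I_i$ cover $\mathbb T$, and every point of $\ell$ is within distance $r$ of $p$. Finally, $\operatorname{ind}_\Delta p=\deg(q)\operatorname{ind}_\Delta\ell$. ∎

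**Lemma 6.** *A cluster $C$ with no large loop and with $w(C)\ge\varepsilon N+r$ is of type 2.*

*Proof.* Take a cycle $S\subset C$ with nonzero index around an axis $\Delta$ at distance at least $\varepsilon N+r$. The loops meeting $S$ stay at distance at least $\varepsilon N-R$ from $\Delta$.

Consider the closed paths $p=p_1\cdots p_n$ of nonzero index around $\Delta$ such that each $p_i$ lies in a loop $\ell_i$ meeting $S$. By (F1), $S$ is such a path. Choose one with $n$ minimal.

The $\ell_i$ are distinct. Indeed, suppose $\ell_i=\ell_j$ with $i<j$, and join the starting points of $p_i$ and $p_j$ inside this loop. This splits $p$ into two closed paths, made of $j-i$ and $n-(j-i)$ subpaths of the same kind. One of them has nonzero index, contradicting minimality.

So $(\ell_i)$ is a cyclic chain of small loops, of diameter at least $w(p)\ge\varepsilon N-R$. Deleting any $\ell_i$ leaves a handle of $\ell_i$ of diameter at least $\varepsilon N-2R\ge3dR$. By (G2), every $\ell_i$ has diameter less than $r$. Since the $\ell_i$ meet $S$, we get $\operatorname{dist}(p,\Delta)\ge\varepsilon N$. Hence $p$ contains a witness.

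A loop $\ell$ of $C$ with diameter greater than $N^\beta$ would not belong to this chain. The chain would then lie in a heavy cluster of $\mathcal L\setminus\ell$, contradicting (6). ∎

## 6. Proof of the theorem

Use the coins of Section 3 with $t=\varepsilon N$.

**The coin detects the large loop.** Work on $\Omega$, and let $C\in\mathcal C$. If $\xi_C=1$, then $C$ contains a large loop by Lemma 2.

Conversely, suppose that $C$ contains a large loop $\ell$. Lemma 5 applied to $S_C$ gives
$$\operatorname{ind}_{\Delta_C}\ell\ne0,\qquad\operatorname{dist}(\ell,\Delta_C)\ge\varepsilon N-r.\tag{7}$$
Thus $\ell\in\mathcal L'_C$, and $m_C$ is a positive divisor of $\operatorname{ind}_{\Delta_C}\ell$. Lemma 5 applied to the cycles of $E'_C$ shows that $\operatorname{ind}_{\Delta_C}\ell$ divides $m_C$. So $\operatorname{ind}_{\Delta_C}\ell=\pm m_C$. The other loops of $\mathcal L'_C$ have diameter at most $N^\beta<\varepsilon N/3$, hence index zero. By (4), $\xi_C=1$.

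In this case (7) and (G4) give $w(\ell)>\varepsilon N+r$, so $\ell\in\mathcal B$. With the first claim of Lemma 5, we conclude that on $\Omega$
$$\xi_C=1\ \Longrightarrow\ C\text{ is of type 1 and }w(C)>\varepsilon N+r.\tag{8}$$
Every loop counted by $M$ is large and lies in a cluster of $\mathcal C$. Hence we also have $\sum_{C\in\mathcal C}\xi_C=M$ on $\Omega$.

**The coin decides the type.** Let $H$ be the event that some $C\in\mathcal C$ has $w(C)\le\varepsilon N+r$. It is determined by $U$. Given $U$, such a cluster has $\xi_C=1$ with probability $1/2$, and then $\Omega$ fails by (8). Hence $\mathbb P(H)\le2\mathbb P(\Omega^c)$.

The event $\Omega_*=\Omega\setminus H$ therefore has probability $1-O(N^{-\theta})$. The two types are mutually exclusive. By (8) and Lemma 6, on $\Omega_*$ every $C\in\mathcal C$ satisfies
$$C\text{ is of type 1}\iff\xi_C=1,\qquad C\text{ is of type 2}\iff\xi_C=0 .\tag{9}$$

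**Proof of (a).** Given $U$, the sum $\sum_C\xi_C$ is binomial with parameters $K$ and $1/2$. For $s\in[0,1]$, Lemma 4 gives
$$\mathbb E\big[s^K\big]=\mathbb E\big[(2s-1)^{\sum_C\xi_C}\big]=\mathbb E\big[(2s-1)^M\big]+o(1)\longrightarrow e^{2\lambda(\varepsilon)(s-1)} .$$

**Proof of (b).** List the clusters of $\mathcal C$ as $C_1,\dots,C_K$ by a fixed rule, and put $C_k=\emptyset$ for $k>K$. Let $\mathcal F_k$ be any $\sigma$-field between $\sigma(C_k)$ and $\sigma(U)$.

On $\{k\le K\}$, the coin $\xi_{C_k}$ is fair given $\mathcal F_k$. By (9), the conditional probabilities of type 1, type 2 and neither differ from $\frac12$, $\frac12$ and $0$ by at most $\mathbb P(\Omega_*^c\mid\mathcal F_k)$. By Markov's inequality, this quantity exceeds $u_N$ with probability $O(u_N)$. So for every $k_0$, the conclusion of (b) fails with probability at most $\mathbb P(K>k_0)+O(k_0u_N)$. Since $K$ is tight, (b) follows.

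**Proof of (c).** Let $\Gamma(C)$ be the witness $\Gamma\subset C$ that minimises
$$\max_{\Gamma'}\ \max_{x\in\Gamma}\ \operatorname{dist}(x,\Gamma'),$$
where $\Gamma'$ ranges over the finitely many witnesses in $C$. Break ties by a fixed order.

On $\Omega$, let $\ell\in\mathcal B$ be a loop of $C$, and let $\Gamma_0\subset\ell$ be a witness. By Lemma 5, $\ell$ lies within distance $r$ of every witness in $C$, in particular of $\Gamma(C)$. The same is then true of $\Gamma_0$, so the minimum above is at most $r$. Hence $\Gamma(C)$ lies within distance $r$ of $\Gamma_0\subset\ell$. The Hausdorff distance between $\ell$ and $\Gamma(C)$ is therefore at most $r=N^\gamma\le N^\beta$. The exceptional probability is $O(N^{-\theta})$, which is less than $u_N$ for large $N$. ∎
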